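# Sharp thresholds for the supercritical phase transition on the Toeplitz algebra of $\mathbb N^\times\ltimes\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Schulz proved that, for the natural dynamics on $\mathcal T(\mathbb N^\times\ltimes\mathbb Z)$ and $0<\beta\le1$, the extremal KMS$_\beta$ states form the one-point compactification of $\mathbb N^\times$. We determine how this depends on the energies of the primes. For energies increasing to infinity, the same classification holds exactly when the partition function diverges. For arbitrary energies of at least logarithmic size, divergence suffices after almost every local rearrangement, but not after every one. We give necessary and sufficient conditions, on the order of magnitude of the energies, for the absence of further extremal states and for the persistence of the topology on the extreme boundary. We also extend the classification from $\mathbb Z$ to all countable abelian groups, and show that the Lebesgue state of the natural dynamics has type $\mathrm{III}_1$.

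## 1. Introduction

The Bost–Connes system [BC] has a single equilibrium state at each high temperature. An Huef, Laca and Raeburn [aHLR] noticed that the Toeplitz system of $\mathbb N^\times\ltimes\mathbb N$ has several at its critical temperature. Laca and Schulz [LS] (see also [S]) then classified them for all $0<\beta\le1$: there is one extremal state for each order of a root of unity, and one for Lebesgue measure. Their proof uses the specific energy $\log p$ of the prime $p$, through estimates for smooth numbers at $\beta=1$. It is natural to ask whether divergence of the partition function is all that matters. We show when it is and when it is not.

Let $S$ be a set of primes, generating the monoid $\mathbb N^\times_S$. The algebra $\mathcal T(\mathbb N_S^\times\ltimes\mathbb Z)$ is generated by a unitary $U$ and isometries $V_a$, $a\in\mathbb N_S^\times$. A function $N:S\to(1,\infty)$, extended multiplicatively, defines a dynamics by $\sigma_t(U)=U$ and $\sigma_t(V_a)=N(a)^{it}V_a$. The *natural* dynamics has $N(a)=a$. For $\beta>0$ put
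$$w_p=N(p)^{-\beta}\quad(p\in S),\qquad w_p=0\quad(p\notin S),\qquad w\Big(\prod p^{k_p}\Big)=\prod w_p^{k_p}.$$
We call any sequence $(w_p)$ in $[0,1)$ a *weight*. The partition function diverges exactly when $\sum w_p=\infty$.

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $\hat\nu(k)=\int e(kx)\,d\nu(x)$. Every KMS$_\beta$ state has the form
$$\psi(V_aU^kV_b^*)=\delta_{a,b}\,w(a)\,\hat\nu(k),\tag{1.1}$$
and the set of measures $\nu$ that occur depends only on $w$. Lebesgue measure $\lambda$ gives a state $\psi_\infty$.

To describe the states coming from roots of unity, let $G_p$ be independent random integers with $\mathbb P(G_p\ge k)=w_p^k$ for $k\geq0$, and put $n_F=\prod_{p\in F}p^{G_p}$ for finite sets $F$ of primes. For $\xi\in\mathbb Q/\mathbb Z$, the law of $n_F\xi$ converges as $F$ increases to a measure $\nu_\xi$, which gives a state $\psi_\xi$. Let $\Gamma_n\le(\mathbb Z/n\mathbb Z)^*$ be generated by the classes $a$ with $\sum_{p\equiv a}w_p=\infty$. If $\xi$ has order $n$, then $\psi_\xi$ depends only on the orbit $\Gamma_n\xi$. Let $\Xi$ be the set of these orbits. We consider three increasingly strong properties of a weight.

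- **(R)** The extremal KMS$_\beta$ states are exactly the $\psi_\xi$, $\xi\in\Xi$, and $\psi_\infty$.
- **(B)** Moreover, $\xi\mapsto\psi_\xi$ is a homeomorphism from the one-point compactification of $\Xi$ onto the extreme boundary. In particular the simplex is Bauer.
- **(LS)** Moreover, $\Gamma_n=(\mathbb Z/n\mathbb Z)^*$ for all $n$, so that $\Xi=\mathbb N^\times$.

Under (LS), with $n'=n/\gcd(n,k)$,
$$\psi_n(V_aU^kV_b^*)=\delta_{a,b}\,w(a)\sum_{d\mid n'}w(n'/d)\,\frac{\mu(d)}{\varphi(d)}\prod_{p\mid d}(1-w_p).\tag{1.2}$$
The classification in [LS, Theorem 1.1] says that $w_p=p^{-\beta}$ has property (LS) for $0<\beta\le1$.

For $P=2,4,8,\dots$, the *block* $I_P$ is the set of primes in $(P/2,P]$. A *rearrangement* of $w$ permutes its values within each block. "Almost every" refers to independent uniformly random permutations of the blocks. A weight is *comparable* to $w$ if it lies between two positive constant multiples of a rearrangement of $w$.

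For $Q\ge2$ and $p\in I_P$, let $w_p^{[Q]}$ be the minimum of $w_p$ and the $\lceil|I_P|/Q\rceil$-th largest value of $w$ on $I_P$. This truncation removes the mass that is carried by less than a proportion $1/Q$ of a block. Note that $w_p^{[Q]}=w_p$ for $p\le Q$. Put
$$D_w(Q)=\sum_pw_p^{[Q]}\min\Big(1,\frac{\log p}{\log Q}\Big)\in[0,\infty].$$
We call $w$ *lacunary* if there are powers of two $x_k\to\infty$ and numbers $Q_k$ such that
$$\frac{\log Q_k}{\log x_k}\to\infty,\qquad\sum_{p>x_k}w_p^{[Q_k]}\to0,\qquad\sum_{p\le x_k}w_p\log p=O(\log Q_k).\tag{1.3}$$
Lacunarity and the condition $D_w(Q)\to\infty$ depend only on the comparability class of $w$. If $D_w(Q)\to\infty$, then $w$ is not lacunary.

**Theorem 1.1.** *Let $w$ be a weight with $w_p\to0$. If $\sum w_p<\infty$, then (R) fails.*

*(a) If $w_p$ is nonincreasing in $p$, then (LS) holds if and only if $\sum w_p=\infty$.*

*Suppose now that $w_p\le p^{-c}$ for all $p$ and some $c>0$, with no monotonicity.*

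*(b) Almost every rearrangement of $w$ satisfies (LS) if and only if $\sum w_p=\infty$.*

*(c) Every weight comparable to $w$ satisfies (R) if and only if $w$ is not lacunary.*

*(d) Every weight comparable to $w$ satisfies (B) if and only if $D_w(Q)\to\infty$ as $Q\to\infty$.*

Part (a) contains the Laca–Schulz classification and allows the partition function to diverge arbitrarily slowly. By (b) and (c), both (LS) and the failure of (R) occur in the comparability class of every divergent lacunary weight of polynomial decay. So the size of the energies cannot decide more than the theorem says. The decay hypothesis amounts to $N(p)\ge p^{c'}$ for some $c'>0$. The sufficient conditions in (c) and (d) also apply to any weight that tends to zero and dominates one satisfying them. We do not claim an exact criterion without the decay hypothesis.

For the natural dynamics, very thin sets of primes are enough, whatever their arithmetic structure.

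**Corollary 1.2.** *Let $m_S(x)=\sum\{1/p:\ p\in S,\ x<p\le e^{e^x}\}$, and give $\mathcal T(\mathbb N_S^\times\ltimes\mathbb Z)$ the natural dynamics. If $\liminf m_S(x)>0$, then (R) holds for all $\beta\in(0,1]$. If $m_S(x)\to\infty$, then (B) holds for all $\beta\in(0,1]$.*

The additive group can also be arbitrary. Put $\Gamma=\varprojlim\Gamma_n\le\operatorname{Aut}(\mathbb Q/\mathbb Z)$.

**Theorem 1.3.** *Let $A$ be a countable abelian group, and let $w_p\to0$ satisfy (R). The extremal KMS$_\beta$ states of $\mathcal T(\mathbb N_S^\times\ltimes A)$ correspond bijectively to the $\Gamma$-orbits of pairs $(B,\chi)$, where $B\le A$, the group $A/B$ is torsion-free, and $\chi\in\operatorname{Hom}(B,\mathbb Q/\mathbb Z)$.*

*If $w$ satisfies (LS), the simplex is Bauer. Its extreme boundary is the Chabauty space of subgroups $H\le A$ such that $A/H$ contains no $(\mathbb Z/p\mathbb Z)^2$, and*
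$$\psi_H(V_aU_gV_b^*)=\psi_{\operatorname{ord}(g+H)}(V_aUV_b^*).$$

For $A=\mathbb Z$, $\mathbb Z/n\mathbb Z$ and $\mathbb Q/\mathbb Z$, the groups treated in [LS], every subgroup occurs. For $\mathbb Z^2$ this is no longer so.

Finally, [LS] shows for the natural dynamics that the $\psi_n$ have type $\mathrm{III}_1$, but states only type III for $\psi_\infty$.

**Theorem 1.4.** *For the natural dynamics on $\mathcal T(\mathbb N^\times\ltimes\mathbb Z)$ and $0<\beta\le1$, the state $\psi_\infty$ has type $\mathrm{III}_1$.*

The reduction to measures comes from [LS] and [ALN], and what remains is a measure rigidity problem. The closest result of that kind is due to Einsiedler and Fish [EF], who treat measures invariant under a semigroup of polynomial growth. Burton and Juschenko [BJ] obtain related conclusions for non-invariant measures of positive entropy dimension. Our measures are not invariant and no entropy is assumed. The analogue of polynomial growth, $\sum_{p\le Q}w_p\log p\gg\log Q$, is not needed either. In Section 4 we borrow the pigeonhole step of [EF] and the idea of counting along fibres from Host [H] and [BLMV].

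Section 2 passes from states to measures, and Section 3 treats measures on the roots of unity. Section 4 contains the exponential sum estimates and Section 5 the random products to which they apply. Sections 6 and 7 prove sufficiency in (c) and (d), and Section 8 proves necessity. Section 9 completes the proof of Theorem 1.1. Sections 10 and 11 prove Theorems 1.3 and 1.4.

## 2. KMS states and subconformal measures

Let $A$ be a countable abelian group, with dual $\hat A$ written additively and pairing $\langle x,g\rangle\in\mathbb T$. The algebra $\mathcal T(\mathbb N_S^\times\ltimes A)$ is generated by the operators
$$V_a\varepsilon_{(b,h)}=\varepsilon_{(ab,h)},\qquad U_g\varepsilon_{(b,h)}=\varepsilon_{(b,h+bg)}.$$
We have $U_gV_a=V_aU_{ag}$, and $V_a^*V_b=V_bV_a^*$ for coprime $a,b$. So the $V_aU_gV_b^*$ span a dense $*$-subalgebra. The $U_g$ generate a copy of $C(\hat A)$.

Let $\omega_n$ denote push-forward of measures by $x\mapsto nx$. Following [LS], a finite measure $\nu$ on $\hat A$ is *$w$-subconformal* if $\prod_{p\in F}(1-w_p\omega_p)\nu\ge0$ for every finite $F$, including $F=\emptyset$. Put
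$$\nu_F=\prod_{p\in F}\frac{1-w_p\omega_p}{1-w_p}\,\nu .$$
Since $(1-w_p)(1-w_p\omega_p)^{-1}=\sum_k\mathbb P(G_p=k)\omega_p^k$, a probability measure $\nu$ is subconformal if and only if, for every $F$, it is the law of $n_F\alpha$ with $\alpha$ independent of $n_F$. The law of $\alpha$ is then $\nu_F$.

We use three elementary facts.

1. Subconformality persists when the weight is decreased. To see this, expand using $1-v_p\omega_p=(1-w_p\omega_p)+(w_p-v_p)\omega_p$.
2. The restrictions of a subconformal measure to the torsion subgroup and to its complement are subconformal.
3. For finitely supported $0\le u\le w$, the variable $G_p$ is the sum of a Poisson variable of mean $u_p$ and an independent nonnegative integer. This follows from $(1-w)/(1-wt)=\exp\sum_k w^k(t^k-1)/k$.

By the third fact, a subconformal probability measure can be written
$$\nu=\Pi_u\nu',\qquad\Pi_u=\exp\sum_pu_p(\omega_p-1),\tag{2.1}$$
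with $\nu'$ a probability measure. The operator $\Pi_u$ multiplies by a random integer with independent Poisson exponents.

**Proposition 2.1** (cf. [LS], [ALN]). *The formula $\psi(V_aU_gV_b^*)=\delta_{a,b}w(a)\hat\nu(g)$ is an affine homeomorphism between the KMS$_\beta$ states and the $w$-subconformal probability measures on $\hat A$.*

*Proof.* Let $\psi$ be a KMS$_\beta$ state, and let $\nu$ represent its restriction to $C(\hat A)$. The KMS condition gives the formula for $a=b$. For finite $F\subset S$, the projection $e_F=\prod_{p\in F}(1-V_pV_p^*)$ commutes with $C(\hat A)$, and
$$\psi(fe_F)=\int f\,d\Big(\prod_{p\in F}(1-w_p\omega_p)\nu\Big).$$
Hence $\nu$ is subconformal. The projections $e_n=V_ne_FV_n^*$, $n\in\mathbb N_F^\times$, are orthogonal and $\sigma$-invariant, and $\sum\psi(e_n)=1$. So $\psi(y)=\sum\psi(e_nye_n)$. Every term vanishes when $y=V_aU_gV_b^*$ with $a\ne b$ in $\mathbb N_F^\times$.

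Conversely, the Fourier transform in $A$ decomposes the defining representation into representations $\pi_x$ on $\ell^2(\mathbb N_S^\times)$, with $\pi_x(V_a)\delta_b=\delta_{ab}$ and $\pi_x(U_g)\delta_b=e(\langle bx,g\rangle)\delta_b$. These exist for every $x\in\hat A$, by strong continuity in $x$. Given a subconformal $\nu$, let $\alpha$ have law $\nu_F$ and put $\psi_F=\mathbb E\langle\pi_\alpha(\cdot)\delta_{n_F},\delta_{n_F}\rangle$. On the algebra generated by the $U_g$ and the $V_p$, $p\in F$, this is an average of Gibbs states, and it satisfies the formula. So the $\psi_F$ converge to the required KMS$_\beta$ state. ∎

## 3. Subconformal measures on the roots of unity

**Theorem 3.1.** *Let $w_p\to0$ and let $A$ be finitely generated. For $\xi\in\hat A$ of finite order $n$, the law of $n_F\xi$ converges to a subconformal measure $\nu_\xi$ depending only on $\Gamma_n\xi$. Every subconformal probability measure concentrated on the torsion subgroup is a unique countable convex combination of the $\nu_\xi$, one for each orbit.*

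*Proof.* The primes whose class modulo $n$ is not in $\Gamma_n$ have summable weights. So their contribution $m=\prod p^{G_p}$ is almost surely finite. A nontrivial character $\chi$ of $\Gamma_n$ is nontrivial on some class of infinite weight, so the product of $|1-w_p|/|1-\chi(p)w_p|$ over the remaining primes is zero. Thus $\nu_\xi$ is the law of $mu\xi$, with $u$ uniform in $\Gamma_n$ and independent of $m$.

The same description shows that $(\nu_\xi)_F$ is positive and converges in $\ell^1$ to the uniform measure on $\Gamma_n\xi$. So the coefficients of a convex combination $\nu=\sum c_\xi\nu_\xi$ can be recovered from $\lim_F\nu_F$. This proves uniqueness.

Now let $\nu$ be subconformal and concentrated on the torsion subgroup. If $\alpha$ has order $n$ and $dn_F\alpha=0$, then $n/\gcd(n,d)$ divides $n_F$. This has probability at most $w(n/\gcd(n,d))$, which tends to zero as $n\to\infty$ for fixed $d$. Hence the family $(\nu_F)$ is tight on the discrete torsion subgroup. If $\rho$ is an $\ell^1$ limit along a cofinal sequence, then $\nu=\sum\rho(\{\xi\})\nu_\xi$. ∎

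Take $A=\mathbb Z$. It follows that (R) holds if and only if $\lambda$ is the only subconformal probability measure vanishing on $\mathbb Q/\mathbb Z$. Property (B) then amounts to $\nu_\xi\to\lambda$ as $\operatorname{ord}\xi\to\infty$.

Suppose that $\Gamma_n=(\mathbb Z/n\mathbb Z)^*$ for all $n$, and let $\varepsilon_d$ be the uniform measure on the points of order $d$. Computing the order of $n_F\xi$ gives
$$\nu_n=\sum_{d\mid n}w(n/d)\prod_{p\mid d}(1-w_p)\,\varepsilon_d,\tag{3.1}$$
and hence (1.2). The coefficient of each fixed $\varepsilon_d$ tends to zero as $n\to\infty$, and $\varepsilon_d\to\lambda$ as $d\to\infty$. So in this case (R) implies (LS).

## 4. Estimates for exponential sums

Let $\|z\|$ be the distance from $z$ to $\mathbb Z$, and put
$$h_X(z)=\min_{d\ge1}\max(d,\,X\|dz\|).$$
This is nondecreasing in $X$, and $h_X(kz)\ge h_X(z)/k$ for $k\geq1$. Dirichlet's approximation theorem gives $h_X(z)\le\sqrt X$. It also shows that if $h_X(z)\ge H\geq 1$, there is a reduced fraction $a/d$ with
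$$H\le d\le X/H,\qquad|z-a/d|\le d^{-2}.\tag{4.1}$$

**Lemma 4.1.** *For $p$ uniform in $I_P$, every $z\in\mathbb T$ and every arc $J$,*
$$|\mathbb E\,e(pz)|\ll h_P(z)^{-1/4},\qquad\mathbb P(pz\in J)\ll|J|+h_P(z)^{-1/5}.$$

*Proof.* We use the classical estimates in [D, Chapters 25–26]. Put $h=h_P(z)$. If $h\ge(\log P)^{30}$, then (4.1) and Vinogradov's estimate bound the average by $O((h^{-1/2}+P^{-1/5})\log^4P)=O(h^{-1/4})$.

Otherwise let $d\le h$ attain the minimum defining $h$. The Siegel–Walfisz theorem and partial summation give the bound $O\big(d/(\varphi(d)h)+e^{-c'\sqrt{\log P}}\big)=O(h^{-1/4})$.

The second estimate follows from the first and the Erdős–Turán inequality, with frequencies up to $h^{1/5}$. ∎

We also use the following theorem of Bourgain [B, Theorem A]. *For $0<\epsilon<1/4$ and $k\ge1$ there is $\tau>0$ with the following property. If $q$ is a large prime and $A_1,\dots,A_k\subset\mathbb F_q$ satisfy $|A_i|>q^\epsilon$ and $\prod|A_i|>q^{1+\epsilon}$, then for $b\ne0$ the average of $e(bx_1\cdots x_k/q)$ over $\prod A_i$ has modulus at most $q^{-\tau}$.*

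A nonempty set $L\subset I_P$ has *size* $P$ and *density* $|L|/|I_P|$. Given a list $L_1,\dots,L_s$ of such sets, with sizes $P_r$, choose $p_r\in L_r$ uniformly and independently. The list is *$\gamma$-admissible* if
$$|L_r|\ge P_r^\gamma\cdot\#\{r':P_{r'}=P_r\}\qquad\text{for all }r.$$
Admissibility passes to sublists. For an admissible list, every prime $q$ and every integer $n$,
$$\mathbb P(q\mid p_1\cdots p_s)\le q^{-\gamma},\qquad\mathbb P(p_1\cdots p_s=n)\le(P_1\cdots P_s)^{-\gamma}.\tag{4.2}$$

**Proposition 4.2.** *For $\gamma,\kappa\in(0,1/4]$ there is an integer $C$ with the following property. Let $0<\delta<1$, let $P_0$ be sufficiently large in terms of $\gamma,\kappa,\delta$, and let $R\ge P_0$. Consider a list of one of these kinds:*

- *(S) a $\gamma$-admissible list with $P_0\le P_r\le R^{1/C}$ and $R\le\prod P_r\le R^3$;*
- *(M) $2C$ sets with sizes in $(R^{1/C},R]$ and densities at least $R^{-1/C^2}$;*
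- *(L) two sets with sizes greater than $R$ and densities at least $R^{-1/C^2}$.*

*Then $|\mathbb E\,e(p_1\cdots p_sz)|\le\delta$ whenever $h_R(z)\ge R^\kappa$.*

*Proof.* Put $k=\lceil4/\gamma\rceil$ and $C=\lceil8k/(\gamma\kappa)\rceil$.

*Kind (L).* Put $H=R^{\kappa/20}$ and $\Delta=R^{1/C^2}$, and let $p',p''$ be independent and uniform in $L_2$. Apply Cauchy–Schwarz in $p_1$, enlarge $L_1$ to its whole block, and use Lemma 4.1. This gives
$$|\mathbb E\,e(p_1p_2z)|^2\ll\Delta H^{-1/4}+\Delta\sum_{d\le H}\mathbb P\big(\|d(p'-p'')z\|\le H/R\big).$$
Since $h_{P_2}(dz)\ge R^\kappa/H$, each probability is $O(\Delta HR^{-\kappa/5})$ by Lemma 4.1. The total is $O(\Delta R^{-\kappa/80}+\Delta^2R^{-\kappa/10})$, which tends to zero as $R\to\infty$.

*Kind (M).* Split the list into two groups of $C$ sets, with products of sizes $X_1,X_2>R$. For large $R$, the product of the primes in group $i$ is at most $X_i$ and takes each value with probability at most $R^{2/C}/X_i$. Take $d\in[R^\kappa,R^{1-\kappa}]$ as in (4.1). Cauchy–Schwarz and the standard estimate for sums of minima give
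$$|\mathbb E\,e(p_1\cdots p_sz)|^2\le\frac{R^{4/C}}{X_1X_2}\sum_{|l|\le X_2}\min\big(X_1,\|lz\|^{-1}\big)\ll\frac{R^{4/C}}{X_1X_2}\Big(\frac{X_2}d+1\Big)(X_1+d\log2d).$$
This is $O(R^{4/C-\kappa}\log R)$, which tends to zero.

*Kind (S).* Order the list so that $P_1\ge\dots\ge P_s$. Put
$$X_r=P_{r+1}\cdots P_s,\qquad g_r(x)=\mathbb E\,e(p_{r+1}\cdots p_sx),$$
so that $g_r$ is $2\pi X_r$-Lipschitz. Suppose that $|g_0(z)|>\delta$.

The sequence $g_r(p_1\cdots p_rz)$ is a martingale bounded by $1$. Stopping it when its modulus first drops below $\delta/2$ shows that, with probability at least $\delta/2$, this never happens.

Let $l$ be minimal with $W:=P_1\cdots P_l\ge R^{\kappa/2}$. Then $W\le R^\kappa$. For given values $q_r\in L_r$, $r>l$, define
$$B_s=\mathbb T,\qquad B_{r-1}=\{x:\ |g_{r-1}(x)|\ge\delta/2,\ q_rx\in B_r\}.$$
By Fubini's theorem we can fix these values so that $\mathbb P(p_1\cdots p_lz\in B_l)\ge\delta/2$. By (4.2), there are then at least $(\delta/2)R^{\gamma\kappa/2}$ distinct integers $n\le W$ with $nz\in B_l$.

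We next show that $B_l$ is small. Put $\rho=\delta/32$, and let $N_r$ be the least number of arcs of length $\rho/X_r$ that cover $B_r$. Then $N_s\le64/\delta^2$. The preimage of such an arc under multiplication by $q_r$ consists of $q_r$ arcs of length at most $2\rho/X_{r-1}$. So $N_{r-1}\le2P_rN_r$.

Call $r$ *regular* if $r+k\le s$ and $P_{r+k}\ge P_r^{1/2}$. In that case $L_{r+1},\dots,L_{r+k}$ inject into $\mathbb F_{q_r}$, because each lies in an interval shorter than $q_r$. Each has at least $q_r^{\gamma/2}$ elements. Condition on the other primes and apply (4.2) and Bourgain's theorem with $\epsilon=\gamma/3$. For large $P_0$ we get
$$|g_{r-1}(b/q_r)|\le q_r^{-\gamma}+q_r^{-\tau}\le\delta^2/32\qquad(q_r\nmid b).$$

Suppose that $t$ of the $q_r$ preimage arcs meet $B_{r-1}$. Their centres $y_i$ satisfy $|g_{r-1}(y_i)|\ge\delta/2-2\pi\rho\ge\delta/4$, and differ by nonzero multiples of $1/q_r$. For suitable $c_i$ of modulus one,
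$$(t\delta/4)^2\le\mathbb E\Big|\sum_ic_i\,e(p_r\cdots p_sy_i)\Big|^2\le t+t^2\delta^2/32.$$
Thus $t\le32/\delta^2$, and $N_{r-1}\le(64/\delta^2)N_r$ for regular $r$.

If $r<r'$ are irregular and congruent modulo $k$, then $P_{r'}<P_r^{1/2}$. So the product of $P_r$ over the irregular $r$ is at most $P_1^{2k}$. Since $s\le3\log R/\log P_0$, for large $P_0$ we obtain
$$N_l\le(64/\delta^2)^{s+1}R^{2k/C}\le R^{3\gamma\kappa/8}<(\delta/2)R^{\gamma\kappa/2}.$$

Two of the points $nz$ therefore lie in the same arc. The difference $d$ of the two integers satisfies $1\le d<R^\kappa$ and $R\|dz\|\le\rho R/X_l\le\rho W<R^\kappa$. This contradicts $h_R(z)\ge R^\kappa$. ∎

## 5. Layers and random products

Suppose that $w_p\le p^{-c}$ with $0<c\le1$, and put $\gamma=c/4$ and $m_P=\sum_{p\in I_P}w_p$. A *layer* is a nonempty set $L=\{p\in I_P:w_p>t\}$ with $t\ge0$. Write $P(L)$ for its size. Its *mass* $\Lambda(L)$ is $|L|$ times the length of the set of $t$ that give $L$. Then
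$$w_p=\sum_{L\ni p}\Lambda(L)/|L|,$$
and restricting the sum to layers of density at least $1/Q$ gives $w_p^{[Q]}$.

Fix a large $P_0$. A layer of size $P$ is *retained* if $P\ge P_0$ and $|L|\ge P^{2\gamma}\max(1,m_P)$. Let $\Lambda_Q$ be the restriction of $\Lambda$ to retained layers of density at least $1/Q$. For $P\ge P_0$,
$$\sum_{P(L)=P}\Lambda_Q(L)\ge\frac12\sum_{p\in I_P}w_p^{[Q]}-2P^{-2\gamma}.\tag{5.1}$$
This is clear if every layer of that size and of density at least $1/Q$ is retained. Otherwise all retained layers of that size have density at least $1/Q$. The other layers have total mass at most
$$(P/2)^{-c}P^{2\gamma}(1+m_P)\le m_P/2+2P^{-2\gamma},$$
and (5.1) follows.

Let $M\le\Lambda$ be a finitely supported measure on retained layers. Form a random list containing each layer $L$ a Poisson number of times, with mean $M(L)$, independently. Choose a prime uniformly from each entry, and let $n_M$ be the product. Multiplication by $n_M$ is an operator $\Pi_u$ with $u\le w$, so (2.1) applies.

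By Markov's inequality, the list has more than $P^\gamma\max(1,m_P)$ entries of size $P$ with probability at most $P^{-\gamma}$. Summing over blocks gives, uniformly in $M$,
$$\mathbb P(\text{the list is not }\gamma\text{-admissible})=O(P_0^{-\gamma}).\tag{5.2}$$

## 6. Uniqueness of the subconformal measure off the roots of unity

**Theorem 6.1.** *Suppose that $w_p\le p^{-c}$ and that $w$ is not lacunary. Then $\lambda$ is the only $w$-subconformal probability measure on $\mathbb T$ that vanishes on $\mathbb Q/\mathbb Z$. The same therefore holds for every weight dominating $w$.*

The difficulty is that the scale at which a point is badly approximable depends on the point. We arrange the primes into levels and apply them from the top level down. A stopping time then finds the right scale.

We may assume $c\le1$. Put $b=10^4$ and $\kappa=1/(6b)$, and take $C$ from Proposition 4.2. Put
$$a=C^2,\qquad K=ab,\qquad Q_j=2^{2^j},\qquad Y_j=Q_j^a.$$
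For $\eta=2^{-i}$, $i\ge1$, define
$$u_j(t)=\frac{\log t}{K\log Q_j}\quad(t\le Q_j^\eta),\qquad u_j(t)=\frac1\eta\quad(t>Q_j^\eta).$$
This is nondecreasing in $t$ and nonincreasing in $j$.

There is an $\eta$ such that $\sum_pw_p^{[Q_j]}u_j(p)\ge1$ for all large $j$. Otherwise, for each $i$ choose $j\ge2i$ for which this fails. The pairs $(Q_j^\eta,Q_j)$ then satisfy (1.3). Fix such an $\eta$.

Given $P_0$, inequality (5.1) shows that $\sum_L\Lambda_{Q_j}(L)u_j(P(L))\ge1/2-o(1)$. So for large $j_0$ we can choose finitely supported measures $M_{j_0}\le M_{j_0+1}\le\cdots$ with
$$M_j\le\Lambda_{Q_j},\qquad\sum_LM_j(L)u_j(P(L))=\tfrac14.\tag{6.1}$$
Indeed, $u_j\le u_{j-1}$, so at each step we only have to add mass to $M_{j-1}$. The total mass of $M_j$ tends to infinity, since otherwise dominated convergence would contradict (6.1).

Call $z\in\mathbb T$ *$j$-generic* if $\|dz\|>Y_j^{-100}$ for all $1\le d\le Y_j$.

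**Lemma 6.2.** *There is $c_1>0$, depending only on $c$ and $\eta$, with the following property. Let $f\ge0$ be a trigonometric polynomial with integral $1$. If $P_0$ and then $j_0$ are sufficiently large, then*
$$\mathbb E f(n_Mz)\ge c_1$$
*whenever $j>j_0$, $M_{j-1}\le M\le M_j$ and $z$ is $j$-generic.*

*Proof.* Write $Q=Q_j$ and $Y=Y_j$. Choose $\delta$ with $\delta\sum_{k\ne0}|\hat f(k)|\le1/2$, and assume $\deg f\le Y^{1/4}$. We find an event, of probability bounded below, on which Proposition 4.2 applies conditionally at each frequency $1\le k\le\deg f$. The conditional expectation of $f(n_Mz)$ is then at least $1/2$ on that event.

Call a layer *tiny* if its size is at most $Q^{\eta/2}=Q_{j-1}^\eta$. Let $T$ be the product of the sizes of the tiny entries of the list. By (6.1) at level $j$, the other layers have $M$-mass at most $K/\eta$, and $\mathbb E\log T\le(b/4)\log Y$. In particular $\mathbb P(T\le Y^b)\ge3/4$. By (6.1) at level $j-1$, one of two cases holds.

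*Case 1: $\mathbb E\log T\ge(b/16)\log Y$.* The variance of $\log T$ is at most $\log Q\cdot\mathbb E\log T$. Chebyshev's inequality gives $\mathbb P(T\ge Y^{101})\ge3/4$. So with probability at least $\frac12e^{-K/\eta}-O(P_0^{-\gamma})$, the list is admissible, all its entries are tiny, and $Y^{101}\le T\le Y^b$. Such a list has kind (S) for $R=T$. Moreover
$$h_R(kz)\ge h_{Y^{101}}(z)/k\ge Y/k\ge R^\kappa.$$

*Case 2: the layers that are not tiny have $M$-mass at least $\eta/8$.* Put $R=Y^{3b}$, so that $R^\kappa=Y^{1/2}$. All densities are at least $1/Q\ge R^{-1/C^2}$. Divide these layers into classes by size, and attach an integer $s$ to each class:

- sizes greater than $R$, with $s=2$;
- sizes in $(R^{1/C},R]$, with $s=2C$;
- sizes in $(Z,\min(Z^2,R^{1/C})]$, where $Z=Q^{2^i\eta/2}<R^{1/C}$ and $i\ge0$, with $s=\lceil\log R/\log Z\rceil$.

The number of classes and the integers $s$ are bounded in terms of $c$ and $\eta$. So some class has mass bounded below. With probability bounded below in terms of $c$ and $\eta$, the list has exactly $s$ entries in this class, all other entries are tiny, and $T\le Y^b$. If the list is also admissible, these $s$ entries form a list of kind (L), (M) or (S).

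Let $m\le T$ be the product of the primes chosen from the tiny entries. We condition on $m$ too, and must check that $h_R(kmz)\ge Y^{1/2}$. Suppose that this fails for some $k\le\deg f$, with $m\le Y^b$. Then $\|dkmz\|<Y^{1/2-3b}$ for some $d<Y^{1/2}$. So $z$ is within $Y^{1/2-3b}/(dkm)$ of a fraction whose reduced denominator $q$ divides $dkm$. In particular $q\le Y^{b+1}$.

There is at most one fraction of denominator at most $Y^{b+1}$ within $Y^{1/2-3b}$ of $z$. So $q$ depends only on $z$ and $j$. Genericity gives $q>Y$, and hence $\gcd(q,m)>Y^{1/4}$. On the other hand,
$$\mathbb E\log\gcd(q,m)\le\sum_{p\mid q,\ p>P_0/2}w_p\log p\le(2/P_0)^c(b+1)\log Y.$$
The failure thus has probability $O(P_0^{-c})$. This error and (5.2) are negligible for large $P_0$. ∎

**Proposition 6.3.** *Let $\nu$ be a probability measure vanishing on $\mathbb Q/\mathbb Z$. Suppose it is subconformal for $w$ with finitely many entries replaced by zero. Then $\nu\ge(c_1/4)\lambda$.*

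*Proof.* Fix $f$, $P_0$ and $j_0$ as in Lemma 6.2, with $P_0/2$ beyond the exceptional primes. For $J>j_0$, (2.1) writes $\nu$ as the law of $n_{M_J}\alpha$ with $\alpha$ independent of $n_{M_J}$.

We carry out this multiplication in stages. Start from $\alpha$ and run through the levels $j=J,J-1,\dots,j_0+1$, each for one unit of time. During level $j$, layers arrive as a Poisson process of intensity $M_j-M_{j-1}$. At each arrival the current point is multiplied by a uniformly chosen prime from that layer. At the end, multiply by an independent copy $m$ of $n_{M_{j_0}}$. At any stopping time in level $j$, the multiplier still to come has the conditional law of $n_M$, with $M_{j-1}\le M\le M_j$.

If $\alpha$ is $J$-generic, stop at once. Otherwise write $\alpha=r_0+\theta_0$, where $r_0\in\mathbb Q/\mathbb Z$ has order at most $Y_J$ and $\theta_0$ is real with $|\theta_0|\le Y_J^{-100}$. After multiplication by $n$, the current point is $z=r+\theta$, with $r=nr_0$ and the real number $\theta=n\theta_0$. Stop as soon as
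$$\operatorname{ord}r>Y_j\quad\text{or}\quad|\theta|>Y_j^{-100},$$
where $j$ is the current level.

*With probability at least half that of stopping, we stop at a $j$-generic point.* Write $Y=Y_j$, and let $d$ range over $1\le d\le Y$. Apart from the initial stop, there are three possibilities.

(i) We stop on entering level $j$. Then $Y<\operatorname{ord}r\le Y^2$ and $|\theta|\le Y^{-200}$. So $\|dz\|\ge Y^{-2}-Y^{-199}>Y^{-100}$.

(ii) We stop at the arrival of a layer of size $P$, and $P|\theta|\le Y^{-3}$ just before it. The new point $z'=r'+\theta'$ has $q=\operatorname{ord}r'\le Y$ and $Y^{-100}<|\theta'|\le Y^{-3}$. Thus $\|dz'\|\ge\|qdz'\|/q=d|\theta'|>Y^{-100}$.

(iii) A layer of size $P$ arrives, and $P|\theta|>Y^{-3}$ just before it. Then we stop whichever prime $p$ is chosen, so $p$ is still uniform in the layer. Let $q=\operatorname{ord}r\le Y$ and $\zeta=qdY^{50}\theta$. If $\|dpz\|\le Y^{-100}$, then $\|p\zeta\|\le Y^{-49}$. Since $|\zeta|\le Y^{-48}$ and $P|\zeta|\ge Y^{47}$,
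$$h_P(\zeta)\ge\min\big(1/(2|\zeta|),\,P|\zeta|\big)\ge Y^{47}.$$
By Lemma 4.1, this event has probability $O(Y^{-9})$ for $p$ uniform in $I_P$. The layer has density at least $1/Y$, and there are $Y$ values of $d$. So $pz$ fails to be generic with conditional probability $O(Y^{-7})$, which is at most $1/2$ for large $j_0$.

*For large $J$, we stop with probability at least $1/2$.* Let $n'$ be the product of the primes from all the levels, and let $E$ be the finite set of points of order at most $Y_{j_0+1}$. If we never stop, the final point is $m(r+n'\theta_0)$ with $r\in E$ and $n'|\theta_0|\le1$. Hence, for every $\rho>0$,
$$\mathbb P(\text{no stop})\le\nu\{x:\operatorname{dist}(x,E)\le\rho\}+\mathbb P(m>1/\rho)+\mathbb P(\rho^2<n'|\theta_0|\le1),$$
where we set $\theta_0=0$ if $\alpha$ is $J$-generic. Choose $\rho$, independently of $J$, so that the first two terms sum to at most $1/4$.

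The integer $n'$ is independent of $\theta_0$. It is a product of a Poisson number of independent, identically distributed primes, and the mean of that number tends to infinity with $J$. Given $\theta_0$ and the sequence of primes, only $O_\rho(1)$ values of the Poisson variable give $\rho^2<n'|\theta_0|\le1$. So the third term tends to zero.

Lemma 6.2 and the strong Markov property now give $\int f\,d\nu\ge c_1/4$. Since $f$ was arbitrary, the result follows. ∎

*Proof of Theorem 6.1.* Let $\nu$ be a subconformal probability measure vanishing on $\mathbb Q/\mathbb Z$, and put $c_0=\min(c_1,1)/4$. Proposition 6.3 applies to every $\nu_F$, and $\lambda_F=\lambda$. So $(\nu-c_0\lambda)/(1-c_0)$ is again a subconformal probability measure vanishing on $\mathbb Q/\mathbb Z$. Iterating gives $\nu\ge(1-(1-c_0)^k)\lambda$ for every $k$. Hence $\nu=\lambda$. ∎

## 7. The topology of the extreme boundary

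**Theorem 7.1.** *Suppose that $w_p\to0$ and $w\ge v$, where $v_p\le p^{-c}$ and $D_v(Q)\to\infty$. Then $\nu_\xi\to\lambda$ as $\operatorname{ord}\xi\to\infty$.*

*Proof.* Use the layers of $v$, and Proposition 4.2 with $\kappa=1/4$. Fix a frequency $k\ge1$, a number $\delta>0$ and a large $P_0$. Let $\xi$ have order $q\to\infty$, and put $R=q^2$ and $Q=R^{1/C^2}$. By (5.1) we can choose finitely supported $M\le\Lambda_Q$, depending on $q$, with
$$\sum_LM(L)\min\big(1,\log P(L)/\log R\big)\to\infty.$$

One of the three size ranges in Proposition 4.2 contributes at least a third of this sum. By Chebyshev's inequality, with probability $1-o(1)$ the random list has one of the following:

- two entries of size greater than $R$;
- $2C$ entries with sizes in $(R^{1/C},R]$;
- entries of size at most $R^{1/C}$ whose sizes have product at least $R$.

In the last case a minimal such sublist has product of sizes at most $R^2$. So, by (5.2), with probability $1-o(1)-O(P_0^{-\gamma})$ there is a sublist of kind (L), (M) or (S). Select one as a function of the list.

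For large $F$, realize $n_F$ as $n_M$ times an independent integer. Write $n_F=nm$, where $n$ is the product of the primes from the selected sublist. Uniformly in $F$,
$$\mathbb E\log\gcd(q,n_F)\le\sum_{p\mid q}\frac{w_p\log p}{1-w_p}=o(\log q).$$
So with probability $1-o(1)$ the point $km\xi$ has order in $[q^{1/2},q]$, and then $h_R(km\xi)\ge q^{1/2}=R^{1/4}$. Conditioning on the list and on $m$ gives
$$|\hat\nu_\xi(k)|\le\delta+O(P_0^{-\gamma})+o(1).$$
Since $\delta$ is arbitrary and $P_0$ may be arbitrarily large, the result follows. ∎

## 8. Sharpness

We use the prime number theorem for powers of a fixed prime [BLT, G] in the following form. *If $q$ is a power of $3$ and $P/2\ge q^3$, the proportion of primes in $I_P$ congruent to $1$ modulo $q$ is $(1+o(1))/\varphi(q)$ as $P\to\infty$, uniformly in $q$.*

Given a weight, list the primes of each block by decreasing $3$-adic valuation of $p-1$. Assign the weights of that block to them in decreasing order. If $q$ is a large power of $3$ and $q^3\le Q$, the rearranged weight satisfies
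$$w_p=w_p^{[Q]}\qquad\text{whenever }p\not\equiv1\pmod q.\tag{8.1}$$
Indeed, if $P/2\ge q^3$, the $\lceil|I_P|/Q\rceil$ largest weights go to primes congruent to $1$. In the smaller blocks the truncation has no effect. Multiplying the weight by a small constant preserves (8.1).

Given $Q_k\to\infty$, let $q_k$ be the power of $3$ in $(Q_k^{1/3}/3,Q_k^{1/3}]$.

**Proposition 8.1.** *Every lacunary weight is comparable to one that has a subconformal probability measure $\nu\ne\lambda$ with $\nu(\mathbb Q/\mathbb Z)=0$.*

*Proof.* After rearranging and scaling, we may assume (1.3), (8.1), $w_p\le1/2$, and $\sum_{p\le x_k}w_p\log p\le\frac1{40}\log Q_k$. Put $m_k=\prod_{p\le x_k}p^{G_p}$. Then $\log m_k$ has mean at most $\frac1{20}\log Q_k$ and variance $O(\log x_k\log Q_k)=o(\log^2Q_k)$. So, by (8.1) and (1.3), the following event has probability tending to one:
$$m_k\le Q_k^{1/10},\qquad G_p=0\ \text{ for all }p>x_k\text{ with }p\not\equiv1\pmod{q_k}.$$
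Pass to a subsequence on which the failure probabilities are summable, $x_k$ increases, and $Q_{k+1}\ge Q_k^{10}$.

Put $z_k=m_k\sum_{l\le k}q_l^{-1}\in\mathbb T$, so that $q_kz_k=0$. Almost surely, for all large $k$ we have $m_{k+1}\equiv m_k\pmod{q_k}$, and therefore
$$z_{k+1}=z_k+m_{k+1}/q_{k+1},\qquad0<m_k/q_k\le3Q_k^{-1/5}.$$
Thus $z_k$ converges to a point $z$ with $0<\|q_kz\|\to0$. In particular $z$ is irrational.

The law of $z_k$ satisfies the subconformality inequalities for sets of primes up to $x_k$. So the law $\nu$ of $z$ is subconformal. Since $\hat\nu(q_k)\to1$, it is not $\lambda$. ∎

**Proposition 8.2.** *If $\liminf D_w(Q)<\infty$, then $w$ is comparable to a weight for which $\nu_\xi$ does not tend to $\lambda$ as $\operatorname{ord}\xi\to\infty$.*

*Proof.* We may assume (8.1), $w_p\le1/2$, and $D_w(Q_k)\le10^{-3}$ for some $Q_k\to\infty$. By Markov's inequality, $\prod_{p\le Q_k}p^{G_p}\le Q_k^{1/10}$ with probability at least $49/50$. With probability at least $1-10^{-3}$, every $p>Q_k$ with $G_p>0$ is congruent to $1$ modulo $q_k$. So $\nu_{1/q_k}$ gives mass at least $9/10$ to $[0,3Q_k^{-1/5}]$. ∎

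## 9. KMS states at supercritical temperature

**Lemma 9.1.** *Let $u$ be constant on blocks, with $u_p\le p^{-c}$ and $\sum u_p=\infty$. Then every weight $w\ge u$ with $w_p\to0$ satisfies (LS).*

*Proof.* We have $u^{[Q]}=u$, so $u$ is not lacunary, and Theorem 6.1 gives (R). By the prime number theorem in arithmetic progressions, every reduced class has infinite weight. The remarks after (3.1) now give (LS). ∎

*Proof of Theorem 1.1.* If $\sum w_p<\infty$, then $n=\prod_pp^{G_p}$ is almost surely finite. For irrational $\alpha$, the law of $n\alpha$ is subconformal, atomic, and zero on $\mathbb Q/\mathbb Z$. So (R) fails. This also gives necessity in (a) and (b).

*Parts (c) and (d).* A weight comparable to $w$ tends to zero and dominates a comparable weight bounded by $p^{-c}$. So sufficiency follows from Theorems 6.1 and 7.1, together with Section 3. Necessity follows from Propositions 8.1 and 8.2.

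*Part (a).* Let $\sum w_p=\infty$. The sequence $v_p=\min(w_p,p^{-1/2})$ is nonincreasing and has divergent sum. This is clear if $v_p=w_p$ eventually. Otherwise $\sum_{p'\le p}v_{p'}\ge\pi(p)p^{-1/2}$ for infinitely many $p$.

Let $u$ equal, on each block, the minimum of $v$ on that block. Since $|I_{2P}|\ll|I_P|$, monotonicity gives $\sum_{I_P}u_p\gg\sum_{I_{2P}}v_p$. So Lemma 9.1 applies.

*Part (b).* Let $\sum w_p=\infty$. Scale $w$ down on each block to a weight $v$ with block sums $\min(1,m_P)$. Then $\sum v_p=\infty$. Let $\bar v$ be the block average of $v$, and let $w^\pi,v^\pi$ be the random rearrangements. We have $\bar v_p\le p^{-c/2}$ and $\sum\bar v_p^2<\infty$. Put
$$\Delta_P=\sup_{x\in\mathbb T}\Big|\sum_{p\in I_P}(v_p^\pi-\bar v_p)e(px)\Big|.$$

Each level set $L_t=\{p\in I_P:v_p^\pi>t\}$ is a uniformly random subset of its cardinality. Apply Hoeffding's inequality for sampling without replacement [Ho] on a net of $P^3$ points $x$. It shows that the centred exponential sum over $L_t$ has expected supremum $O(\sqrt{|L_t|\log P})$. Integrating in $t$ and using Cauchy–Schwarz gives
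$$\mathbb E\Delta_P\ll\Big(\log P\cdot\max_{I_P}v\Big)^{1/2}\ll P^{-c/3}.$$
Thus $\sum_P\Delta_P<\infty$ almost surely. Fix such a rearrangement.

The sums of $v^\pi$ and $\bar v$ over a residue class in $I_P$ differ by at most $\Delta_P$. So every reduced class has infinite $w^\pi$-weight, and it remains to prove (R).

Let $\nu$ be a $w^\pi$-subconformal probability measure vanishing on $\mathbb Q/\mathbb Z$. For powers of two $y<y'$, let $s$ and $\bar s$ be the restrictions of $v^\pi$ and $\bar v$ to $(y,y']$. By (2.1), $\nu=\Pi_s\nu'$ for a probability measure $\nu'$. Since $s$ and $\bar s$ have the same sum,
$$\Pi_s-\Pi_{\bar s}=\int_0^1\Big(\sum_p(s_p-\bar s_p)\omega_p\Big)\Pi_{ts+(1-t)\bar s}\,dt.$$
So replacing $\Pi_s$ by $\Pi_{\bar s}$ changes every Fourier coefficient of $\nu$ by at most $\sum_{P>y}\Delta_P$. Replacing the Poisson exponents by geometric ones with parameters $\bar s_p$ costs a further $O(\sum_{p>y}\bar v_p^2)$ in total variation.

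Take a weak limit point as $y'\to\infty$. We obtain a probability measure $\nu^{(y)}$, subconformal for $\bar v\,1_{p>y}$, such that
$$\epsilon_y:=\sup_k\big|\hat\nu(k)-\widehat{\nu^{(y)}}(k)\big|\to0\qquad(y\to\infty).$$
By Lemma 9.1 and (3.1), $\nu^{(y)}$ is a convex combination of $\lambda$ and the $\varepsilon_d$. The mass of a point $\xi$ is the Cesàro limit of $\hat\nu(k)e(-k\xi)$, so $\nu^{(y)}(\{\xi\})\le\epsilon_y$ for rational $\xi$. The coefficient of each $\varepsilon_d$ therefore tends to zero. Hence $\nu^{(y)}\to\lambda$, and so $\nu=\lambda$. ∎

*Proof of Corollary 1.2.* The weight dominates $v_p=1_S(p)/p$. The truncation affects fewer than $|I_P|/Q$ primes of $I_P$, so it removes mass $O(1/(Q\log P))$ from that block. Therefore
$$\sum_{p>x}v_p^{[Q]}\ge m_S(x)-O(x/Q).$$
If $\liminf m_S(x)>0$, this rules out (1.3). Taking $x=Q$ gives $D_v(Q)\ge m_S(Q)-O(1)$. Now apply Theorems 6.1 and 7.1. ∎

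## 10. The Toeplitz system of $\mathbb N^\times\ltimes A$

**Lemma 10.1.** *Let $\pi:\hat A\to\hat A_0$ be a continuous homomorphism. If $\nu$ is an extremal subconformal probability measure, then so is $\pi_*\nu$.*

*Proof.* Suppose that $\rho$ and $\pi_*\nu-\rho$ are both subconformal. Then $\rho_F=f_F\cdot\pi_*\nu_F$ with $0\le f_F\le1$. Multiply the measure $(f_F\circ\pi)\nu_F$ by an independent $n_F$, and call the result $\nu^F$. Then $\pi_*\nu^F=\rho$. Both $\nu^F$ and $\nu-\nu^F$ satisfy the subconformality inequalities for subsets of $F$. By extremality, a weak limit point of $(\nu^F)$ is a multiple of $\nu$. So $\rho$ is a multiple of $\pi_*\nu$. ∎

*Proof of Theorem 1.3.* Given $(B,\chi)$, define
$$\hat\nu(g)=\hat\nu_{\chi(g)}(1)\quad(g\in B),\qquad\hat\nu(g)=0\quad(g\notin B).\tag{10.1}$$
On $B$ this is the Fourier transform of the limit law of $n_F\chi$, which is subconformal. Extension by zero preserves positive definiteness. It also commutes with $g\mapsto pg$, because $A/B$ is torsion-free. So (10.1) defines a subconformal measure on $\hat A$. Its image under each $x\mapsto\langle x,g\rangle$ is $\nu_{\chi(g)}$ or $\lambda$, and these are extremal. Since these images determine a measure, $\nu$ is extremal.

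Conversely, let $\nu$ be extremal. By Lemma 10.1 and (R), each $\langle\cdot,g\rangle$ is either almost surely rational or has law $\lambda$. The elements $g$ of the first kind form a subgroup $B$ with torsion-free quotient, and $\hat\nu$ vanishes off $B$.

For finitely generated $B_0\le B$, the image of $\nu$ in $\hat B_0$ is extremal and concentrated on the torsion subgroup. Each map $\Gamma\to\Gamma_n$ is onto, because a class of infinite weight has a lift of infinite weight to every multiple of the modulus. So by Theorem 3.1 this image corresponds to a unique finite $\Gamma$-orbit in $\operatorname{Hom}(B_0,\mathbb Q/\mathbb Z)$. These orbits are compatible under restriction. Compactness gives a $\chi$ satisfying (10.1), unique up to $\Gamma$.

Under (LS) we have $\Gamma=\operatorname{Aut}(\mathbb Q/\mathbb Z)$. The orbit of $(B,\chi)$ is then determined by $H=\ker\chi$, and $B/H$ is the torsion subgroup of $A/H$. A torsion abelian group embeds in $\mathbb Q/\mathbb Z$ exactly when it contains no $(\mathbb Z/p\mathbb Z)^2$. This is a closed condition on $H$, and (10.1) becomes the stated formula. Finally, $H\mapsto\operatorname{ord}(g+H)\in\mathbb N^\times\cup\{\infty\}$ is continuous. So $H\mapsto\psi_H$ is a continuous bijection from a compact space onto the extreme boundary. ∎

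## 11. Type of the Lebesgue state

*Proof of Theorem 1.4.* Let $X$ be the spectrum of the commutative algebra generated by the $V_aU^kV_a^*$, with the measure given by $\psi_\infty$. It maps onto the spectrum $\Omega$ of the algebra generated by the $V_aV_a^*$, which is the space of supernatural numbers.

By [LS, Appendix A], the GNS von Neumann algebra is a corner of a crossed product by $\mathbb Q_+^\times$. The action is essentially free, since almost every $s\in\Omega$ has finite exponents. So it suffices to show that a bounded measurable function $\Phi$ on $X\times\mathbb R$ is constant if
$$\Phi(a\cdot x,\,t+\beta\log a)=\Phi(x,t)\qquad(a\in\mathbb N^\times).$$
The $V_a$ alone generate a factor of type $\mathrm{III}_1$ [BC, Proposition 8]. So the corresponding equivalence relation on $\Omega\times\mathbb R$ is ergodic. The measure there is nonatomic, so the relation is also conservative.

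On the fibre over $s\in\Omega$, the element $V_aU^kV_a^*$ vanishes unless $a\mid s$. In that case it is a function $\chi_r$ depending only on $r=k/a$. By (1.1) with $\nu=\lambda$, these $\chi_r$ form an orthonormal basis for the conditional measure on the fibre.

Write $\Phi=\sum_r\Phi_r(s,t)\chi_r$. For $r>0$ with $rs\in\Omega$, invariance gives $\Phi_{\pm r}(s,t)=\Phi_{\pm1}(rs,t+\beta\log r)$. By Parseval's identity, $|\Phi_{\pm1}|^2$ has finite sum over almost every equivalence class. Conservativity forces $\Phi_{\pm1}=0$, and hence $\Phi_r=0$ for all $r\neq0$. Thus $\Phi$ is an invariant function on $\Omega\times\mathbb R$, and so it is constant. ∎
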